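\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\In}{In}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}

\title{Reflection subgroups of Coxeter groups beyond the odd-angled case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Coxeter groups with exponents that are odd, divisible by $6$
or infinite have a proper reflection subgroup of finite index. This extends the
odd-angled criterion of Felikson, Fintzen and Tumarkin. No further exponent can
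be admitted: for every other integer $e\ge 2$, the problem is undecidable for
groups with exponents in $\{3,e,\infty\}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subgroup of a Coxeter group $W$ generated by reflections has a Coxeter
structure of its own (Deodhar~\cite{Deodhar}, Dyer~\cite{Dyer}). Its fundamental
domain is a Coxeter polytope made of chambers of $W$, and its index is the number
of these chambers. Thus $W$ has a proper reflection subgroup of finite index
exactly when finitely many chambers, at least two, form a Coxeter polytope.

For finite and affine Weyl groups all reflection subgroups are known,
see~\cite{DyerLehrer}. Felikson and Tumarkin~\cite{FT} proved that passing from
an infinite indecomposable group to a finite index reflection subgroup cannot
lower the rank. Dani and Levcovitz~\cite{DL} obtained algorithms for finite index
subgroups of right-angled groups. The closest work to ours is that of Felikson,
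Fintzen and Tumarkin~\cite{FFT}. They solved the existence problem for
\emph{odd-angled} groups, in which all exponents $m_{st}$ are odd or infinite.
They left open the case of \emph{skew-angled} groups, in which no exponent equals
$2$, and gave examples suggesting that it is harder.

In this paper we find exactly which even exponents can be added. The \emph{odd
diagram} $G$ of a Coxeter system $(W,S)$ is the graph on $S$ in which $s\ne t$
are adjacent if $m_{st}$ is finite and odd. An edge $st$ of $G$ is
\emph{multiple} if $3\nmid m_{st}$. Paths have no repeated vertices, and $\infty$
is regarded as divisible by every positive integer. Put
$$
\mathcal M=\{m\ge 3 : m \text{ is odd or } 6\mid m\}\cup\{\infty\}.
$$

\begin{theorem}\label{main}
Let $(W,S)$ be a Coxeter system of finite rank such that $m_{st}\in\mathcal M$
whenever $s\neq t$ lie in the same connected component of $G$. Then $W$ has a
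proper reflection subgroup of finite index if and only if some component $C$ of
$G$ is of one of the following types.
\begin{itemize}
\item[1.] $C$ has at most one multiple edge.
\item[2.] $C$ has exactly two multiple edges $pa$ and $qa$, both $m_{pa}$ and
$m_{qa}$ are divisible by $5$, and $m_{pq}\ne\infty$.
\item[3.] $C$ has exactly two multiple edges, they are disjoint, and they can be
written as $pa$ and $qb$ so that
\begin{itemize}
\item[(a)] $m_{pa}$ and $m_{qb}$ are divisible by $5$, and $m_{pq}\ne\infty$;
\item[(b)] every path in $C$ from $p$ to $q$ contains both $a$ and $b$;
\item[(c)] if $c$ lies on a path in $C$ from $a$ to $b$, then $4\mid m_{pc}$
unless $c=a$, and $4\mid m_{qc}$ unless $c=b$.
\end{itemize}
\end{itemize}
\end{theorem}

Exponents between different components are unrestricted. In type~3 the exponent
$m_{pq}$ is finite and even, so this type has no odd-angled analogue. For
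odd-angled groups Theorem~\ref{main} is the main result of~\cite{FFT}
(Theorem~6.4 and Corollary~6.5 there). Our proof does not use that result. The
argument of~\cite{FFT} starts from a most distant chamber of the polytope. We
start from a most distant coset of a suitable special subgroup, which lets us
treat all ranks at once.

The second theorem shows that $\mathcal M$ cannot be enlarged.

\begin{theorem}\label{undec}
Let $e\ge 2$ be an even integer not divisible by $3$. There is no algorithm which
decides whether a given Coxeter system with connected odd diagram and with
exponents in $\{3,e,\infty\}$ has a proper reflection subgroup of finite index.
\end{theorem}

For $e=4$ this says that the skew-angled case has no effective criterion.
Together, the two theorems give a dichotomy.

\begin{cor}
Let $\{3,\infty\}\subset M\subset\{2,3,\dots,\infty\}$. The existence of a proper
finite index reflection subgroup is decidable for Coxeter systems with exponents
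in $M$ if and only if $M\subset\mathcal M$.
\end{cor}

Section~\ref{prelim} describes Coxeter polytopes in terms of the Cayley graph,
and Section~\ref{reduction} reduces the problem to connected odd diagrams. The
subgroups are constructed in Section~\ref{examples}. The obstructions are
obtained in Section~\ref{absence}, and the criterion is deduced in
Section~\ref{criterion}. Theorem~\ref{undec} is proved in Section~\ref{other}.

The results of Section~\ref{absence} hold for all skew-angled groups. For
instance, three multiple edges in a connected odd diagram always exclude proper
finite index reflection subgroups of such a group (Lemma~\ref{three}).

\section{Preliminaries}\label{prelim}

\subsection{Lengths and descents}
Throughout, $S$ is finite, $l$ is the length function, and $W_J$ is the subgroup
generated by $J\subset S$. The trivial subgroup counts as a reflection subgroup.
The elements of
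$$\In(w)=\{s\in S: l(ws)<l(w)\}$$
are the \emph{descents} of $w$. We use the following standard facts, see
\cite[Lemma~4.7.2]{Davis} and \cite[Sections~2.3--2.5]{BB}.
\begin{itemize}
\item[(D1)] The group $W_{\In(w)}$ is finite. In particular, $|\In(w)|\le2$ if
$W$ is skew-angled. If $s\ne t$ are descents of $w$, then $m_{st}<\infty$, and
the length drops at each of the first $m_{st}$ steps of the sequence
$w,ws,wst,\dots$
\item[(D2)] A coset $wW_J$ has a unique shortest element $g$, its \emph{gate}. It
is the only element of the coset without descents in $J$, and $l(gu)=l(g)+l(u)$
for $u\in W_J$. We write $h_J(w)=l(g)$.
\item[(D3)] The map sending $w$ to the gate of $wW_J$ preserves the Bruhat order.
Hence $h_J(wd)>h_J(w)$ whenever $1\ne d\in W_{S\setminus J}$ and
$l(wd)=l(w)+l(d)$.
\end{itemize}

\subsection{Coxeter polytopes}
We identify chambers with vertices of the Cayley graph of $(W,S)$, and call
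$\{w,ws\}$ an edge of \emph{type} $s$, or an \emph{$s$-edge}. Given a reflection
subgroup $V$, delete all edges $\{w,ws\}$ with $wsw^{-1}\in V$. The components of
the remaining graph are the \emph{Coxeter polytopes} of $V$. They are
intersections of halfspaces, hence convex, and $V$ permutes them simply
transitively (see \cite{Dyer} and \cite[Section~3]{FFT}). So each of them has
$[W:V]$ vertices.

In a graph whose edges have types in $S$, a \emph{$J$-component} is a connected
component of the graph obtained by keeping all vertices and only the edges with
types in $J$. Part~(1) of the next lemma is the restriction argument of
\cite[Lemma~3.1]{FFT}.

\begin{lemma}\label{local}
Let $P$ be a finite Coxeter polytope and $J\subset S$.
\begin{enumerate}
\item The $J$-component of $w\in P$ is $P\cap wW_J$, and it is a translate of a
Coxeter polytope in $W_J$.
\item Every $\{s,t\}$-component of $P$ is a cycle of length $2m_{st}$, or a path
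whose number of vertices divides $m_{st}$.
\item If $s,t$ are adjacent in $G$, then every $s$-edge of $P$ shares an end with
a $t$-edge of $P$.
\item If $s,t$ are joined by a path of $G$ lying in $J$, then every $J$-component
of $P$ has equally many $s$-edges and $t$-edges.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $P\cap wW_J$ is convex, hence connected. Its translate by $w^{-1}$ is a
polytope of the subgroup generated by the reflections in $w^{-1}Vw\cap W_J$. This
proves (1), and reduces (2) to dihedral groups, where it is clear. If $m_{st}$ is
odd, every $\{s,t\}$-component has an even number of edges, with alternating
types. This gives (3) and (4).
\end{proof}

For $A\subset S$, an \emph{$A$-cluster} of $P$ is an $A$-component with at least
two vertices. Its \emph{height} is the common value of $h_A$ on its vertices.

\subsection{Patterns}
To construct subgroups we use labeled graphs, in the spirit of the Stallings-type
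techniques of \cite{Schupp,DL}.

\begin{defin}
A \emph{pattern} for $(W,S)$ is a finite connected graph whose edges have types
in $S$, with at most one edge of each type at any vertex, such that
Lemma~\ref{local}(2) holds for it, and such that it becomes simply connected when
a disc is attached along every $\{s,t\}$-component that is a cycle.
\end{defin}

\begin{lemma}\label{pattern}
If there is a pattern with $n$ vertices, then $W$ has a reflection subgroup of
index $n$.
\end{lemma}

\begin{proof}
Let $s\in S$ exchange the ends of each $s$-edge and fix the other vertices. On an
$\{s,t\}$-component which is a path with $k$ vertices, $st$ acts as a $k$-cycle.
On one which is a cycle, it has order $m_{st}$. So we get a transitive right
action of $W$. Fix a vertex $x_0$, and let $V$ be generated by the reflections
fixing $x_0$. Then $[W:V]\ge n$.

For a vertex $x$, let $g_x\in W$ be the product of the types along a path from
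$x_0$ to $x$. By simple connectivity it does not depend on the path. If
$xs\ne x$, then $g_xs=g_{xs}$. If $xs=x$, then $g_xsg_x^{-1}\in V$. Hence
$\bigcup_x Vg_x$ is invariant under right multiplication by $S$, and
$[W:V]\le n$.
\end{proof}

\section{Component Lemma}\label{reduction}

The following extends \cite[Lemma~6.3]{FFT} to all Coxeter groups.

\begin{lemma}\label{component}
$W$ has a proper finite index reflection subgroup if and only if $W_C$ has one
for some component $C$ of $G$.
\end{lemma}

\begin{proof}
A finite Coxeter polytope with at least two vertices has an edge, whose type lies
in some component $C$. Apply Lemma~\ref{local}(1) to the $C$-component of this
edge.

Conversely, the exponents between $C$ and $S\setminus C$ are even or infinite. So
there is a retraction $W\to W_C$ whose kernel is the normal closure of
$S\setminus C$. This kernel is generated by reflections. Thus the preimage of a
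reflection subgroup of $W_C$ is a reflection subgroup of the same index.
\end{proof}

\section{Examples of subgroups}\label{examples}

In this section $G$ is connected and all exponents lie in $\mathcal M$. Thus
$3\mid m_{st}$ unless $st$ is a multiple edge, and $6\mid m_{st}$ if $s,t$ are
not adjacent. Our patterns consist of a \emph{central cycle} of length $2m_{pq}$,
with edges of alternating types $p,q$, and of trees attached to its vertices. The
simple connectivity condition is then automatic. We call the vertices of the
cycle even and odd alternately. For types 1 and 2 the constructions are those of
\cite[Lemmas~4.1, 4.3, 4.4]{FFT}.

\begin{lemma}\label{type1}
If $G$ is of type~$1$, then $W$ has a proper finite index reflection subgroup.
\end{lemma}

\begin{proof}
If $|S|=1$, take the trivial subgroup. Otherwise let $pq$ be the multiple edge,
or any edge of $G$ if none is multiple. At each even vertex of the central cycle
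attach one pendant edge of every type in $S\setminus\{p,q\}$. For
$\{s,t\}\ne\{p,q\}$ every $\{s,t\}$-component has one or three vertices, so this
is a pattern.
\end{proof}

\begin{lemma}\label{type23}
If $G$ is of type $2$ or $3$, then $W$ has a reflection subgroup of index
$2|S|m_{pq}$.
\end{lemma}

\begin{proof}
For type 2 put $b=a$ and $B=\{a\}$. For type 3 let $B$ be the set of vertices of
all paths from $a$ to $b$. Then $p\notin B$, since otherwise we could go from $p$
to $b$, and then to $q$, avoiding $a$. Similarly $q\notin B$.

Every component of $G\setminus B$ is adjacent to exactly one vertex of $B$. This
is clear for type~2. For type~3, add the edge $ab$ to $G$ if it is missing. Then
$B$ is the vertex set of the block containing $ab$, and a component adjacent to
two vertices of $B$ would enlarge this block. For $r\notin B$ let $\pi(r)\in B$
be the vertex adjacent to the component of $r$. In particular, $\pi(p)=a$ and
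$\pi(q)=b$.

At each even vertex $x$ of the central cycle attach one pendant edge of every
type in $S\setminus\{p,q\}$. At each odd vertex $x'$ attach an edge $\{x',x'c\}$
for every $c\in B$. Then, for every $r\notin B$, attach a pendant $r$-edge at
$x'\pi(r)$. The resulting graph has $2|S|m_{pq}$ vertices. We list its
$\{s,t\}$-components with more than one vertex, up to the symmetry
$(p,a)\leftrightarrow(q,b)$.
\begin{itemize}
\item If $s,t\in B$, they are three-vertex paths centered on the cycle.
\item If $s\in B$ and $t\notin B\cup\{p,q\}$, there is a three-vertex path
centered at each $x$. The tree at $x'$ contributes a three-vertex path if
$\pi(t)=s$, and two separate edges otherwise.
\item If $s,t\notin B$, there is a three-vertex path centered at each $x$, except
that for $\{s,t\}=\{p,q\}$ there is the central cycle instead. The tree at $x'$
contributes a three-vertex path if $\pi(s)=\pi(t)$, and two separate edges
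otherwise.
\item If $\{s,t\}=\{p,a\}$, they are the five-vertex paths $xa,x,x',x'a,x'ap$,
where $x'=xp$.
\item If $\{s,t\}=\{p,c\}$ with $c\in B\setminus\{a\}$, they are the four-vertex
paths $xc,x,x',x'c$, where $x'=xp$, and the edges $\{x'a,x'ap\}$.
\end{itemize}
In the first three cases $3\mid m_{st}$, and separate edges occur only when $s,t$
are not adjacent in $G$, so that $2\mid m_{st}$. In the last two cases $m_{st}$
is divisible by $5$ and by $4$ respectively. So the graph is a pattern.
\end{proof}

\begin{example}
Let $S=\{p,a,b,q\}$, $m_{pa}=m_{qb}=5$, $m_{ab}=3$, $m_{pq}=6$ and
$m_{pb}=m_{qa}=m$. For $m=\infty$ this is the group of a hyperbolic quadrilateral
with angles $\pi/5,\pi/3,\pi/5,\pi/6$. It has a reflection subgroup of index
$48$, and so does the group with $m=12$. For $m=6$, Theorem~\ref{main} excludes
all proper finite index reflection subgroups. So, unlike in~\cite{FFT}, the
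answer is not determined by the prime divisors of the exponents.
\end{example}

\section{Groups without finite index reflection subgroups}\label{absence}

In this section $W$ is an arbitrary skew-angled group with connected odd diagram,
and we suppose that $P$ is a finite Coxeter polytope with at least two vertices.
By Lemma~\ref{local}(4), $P$ has edges of all types. We derive restrictions on
the exponents.

\subsection{Technical tools}\label{tools}

For odd-angled groups, the case $l(u)=1$ of the following lemma is essentially
\cite[Lemma~5.10]{FFT}.

\begin{lemma}[Descent Lemma]\label{descent}
Let $r,r'\in S$ be distinct and let $1\ne u\in W_{S\setminus\{r,r'\}}$. There is
no $w\in W$ with $r\in\In(w)$ and $r'\in\In(wu)$.
\end{lemma}

\begin{proof}
In the geometric representation, the unit simple roots satisfy
$(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})\le-1/2$ for $s\ne t$. Let
$u=c_k\cdots c_1$ be a reduced expression. Then
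$$
u\alpha_{r'}=\alpha_{r'}+\sum_{j=1}^k\lambda_j\alpha_{c_j},\qquad
\lambda_j=-2(c_1\cdots c_{j-1}\alpha_{c_j},\alpha_{r'}).
$$
Each $c_1\cdots c_{j-1}\alpha_{c_j}$ is a positive root of
$W_{S\setminus\{r,r'\}}$, so $\lambda_j\ge0$. Also $\lambda_1\ge1$. Hence the
positive roots $\alpha_r$ and $u\alpha_{r'}$ have inner product at most $-1$. It
follows that infinitely many roots are non-negative combinations of these two
\cite[Proposition~4.5.4]{BB}. An element $w$ as in the statement would send both
roots, and therefore infinitely many positive roots, to negative roots. This is
impossible.
\end{proof}

For the rest of this subsection fix $A\subset S$ spanning a connected subgraph of
$G$, put $D=S\setminus A$, and assume that there are multiple edges
$$
pa,\ qb\qquad\text{with}\qquad p,q\in D,\quad p\ne q,\quad a,b\in A.
$$
We allow $a=b$. ``Cluster'' means $A$-cluster of $P$. A \emph{link} is an edge of
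$P$ with type in $D$ and with both ends in clusters. Let $L$ be the greatest
height of a cluster. We record two observations.
\begin{itemize}
\item[(C1)] A cluster has equally many edges of each type in $A$. If this number
is $1$, the cluster is a tree, since a product of distinct generators is
non-trivial.
\item[(C2)] If $rc$ is a multiple edge with $r\in D$ and $c\in A$, then every
$c$-edge of $P$ shares an end with an $r$-link. Indeed, its $\{r,c\}$-component
has at least five vertices, and so contains a second $c$-edge.
\end{itemize}

\begin{lemma}\label{top}
Every cluster $X$ of height $L$ contains a vertex $v$ with $l(v)=L$ and
$\In(v)=\{p,q\}$. No other vertex of $X$ has a descent in $D$. The edges
$\{v,vp\}$ and $\{v,vq\}$ are links, and $X$ has exactly one edge of each type in
$A$. Moreover, $m_{pq}\ne\infty$.
\end{lemma}

\begin{proof}
If $\{x,xr\}$ is a link with $x\in X$, then $r\in\In(x)$, by (D3) and the
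maximality of $L$. By (C2) there are links $\{x,xp\}$ and $\{x',x'q\}$ with
$x,x'\in X$. The Descent Lemma gives $x=x'$. Call this vertex $v$. By (D1),
$\In(v)=\{p,q\}$ and $m_{pq}\ne\infty$. So $v$ is the gate of $vW_A$.

A descent $r\in D$ of another vertex of $X$ would differ from one of $p,q$,
contradicting the Descent Lemma. Hence all links meeting $X$ contain $v$. By
(C2), so does every $a$-edge of $X$. There is thus only one such edge, and (C1)
applies.
\end{proof}

Fix such $X$ and $v$. Let $X_p$ and $X_q$ be the clusters of $vp$ and $vq$. By
(D1), $q\in\In(vp)$. A descent $r\ne p,q$ of $vp$ is excluded by the Descent
Lemma, because $q\in\In(v)$. Hence
$$\In(vp)=\{q\},\qquad \In(vq)=\{p\}.$$
So $vp$ and $vq$ are the gates of their $W_A$-cosets, and $X_p,X_q$ have height
$L-1$.

Call a vertex of $X\cup X_p\cup X_q$ \emph{outer} if it is different from
$v,vp,vq$. Call an outer vertex \emph{exceptional} if it has a descent in $D$.
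There are no exceptional vertices in $X$. By the Descent Lemma, the descent in
question can only be $q$ in $X_p$, and only $p$ in $X_q$.

\begin{lemma}\label{isolation}
Let $y$ be an outer vertex, let $1\ne d\in W_D$, and suppose that
$l(yd)=l(y)+l(d)$. Then $yd$ lies in no cluster. In particular, if $y$ is not
exceptional, then it is the only vertex of its $D$-component that lies in a
cluster.
\end{lemma}

\begin{proof}
By (D3), $h_A(yd)>h_A(y)\ge L-1$, so a cluster containing $yd$ would have height
$L$. As $yd$ has a descent in $D$, Lemma~\ref{top} would give $l(yd)=L$. However,
$l(yd)>l(y)\ge L$. The second assertion follows from (D2).
\end{proof}

\begin{lemma}\label{five}
The clusters $X_p$ and $X_q$ have exactly one edge of each type in $A$. The
exponents $m_{pa}$ and $m_{qb}$ are divisible by $5$. For some $z\in\{v,vp\}$,
both $za$ and $zap$ belong to $P$.
\end{lemma}

\begin{proof}
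No outer vertex of $X\cup X_p$ has descent $p$, so by Lemma~\ref{isolation} none
of them lies on a $p$-link. By (C2), the only $a$-edges of $X$ and $X_p$ are
$\{v,va\}$ and $\{vp,vpa\}$. Thus the $\{p,a\}$-component of $v$ contains
$va,v,vp,vpa$. It may contain $vap$ and $vpap$, but cannot continue further,
since these lie in no cluster. So it is a path with $4$, $5$ or $6$ vertices.
This number divides the odd number $m_{pa}$, and therefore equals $5$. The
assertions about $X_q$ and $m_{qb}$ are symmetric.
\end{proof}

\begin{lemma}\label{exceptional}
If $y\in X_p$ is exceptional, then $y=vpc$ for some $c\in A$, and $m_{pq}=3$. The
symmetric statement holds for $X_q$. If $a\ne b$, then $vpa$ and $vqb$ are not
both exceptional.
\end{lemma}

\begin{proof}
The vertex $y$ has the descent $q$ and a descent $c\in A$. If $yc\ne vp$, then
$yc$ has a descent in $A\setminus\{c\}$, contradicting the Descent Lemma with
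$u=c$. So $y=vpc$. Since $m_{qc}\ge3$, (D1) gives $c\in\In(vpq)$. If
$m_{pq}\ge4$, then also $q\in\In(vpqp)$, contradicting the Descent Lemma with
$u=p$.

Suppose that $vpa$ and $vqb$ are exceptional, and put $o=vpqp=vqpq$. Both $a$ and
$p$ are descents of $vpq$, so (D1) gives $a\in\In(o)$ and $p\in\In(oa)$. By
symmetry $b\in\In(o)$. If $a\ne b$, the last two relations contradict the Descent
Lemma with $u=a$.
\end{proof}

\subsection{Adjacent multiple edges}

\begin{lemma}\label{adjacent}
Let $pa$ and $qa$ be distinct multiple edges. Then $5$ divides $m_{pa}$ and
$m_{qa}$, the exponent $m_{pq}$ is finite, and $pq$ is not a multiple edge.
\end{lemma}

\begin{proof}
Take $A=\{a\}$. In view of Lemmas~\ref{top} and~\ref{five}, only the last
assertion needs proof. Suppose that $pq$ is multiple. By Lemma~\ref{exceptional}
there are no exceptional vertices. Let $y=za$, with $z$ as in Lemma~\ref{five}.
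Every edge of the $\{p,q\}$-component of $y$ shares an end with an $a$-edge, and
by Lemma~\ref{isolation} this end is $y$. The component contains $yp$, so it has
two or three vertices. Neither number divides $m_{pq}$, a contradiction.
\end{proof}

\subsection{Disjoint multiple edges}

\begin{lemma}\label{disjoint}
Any two disjoint multiple edges can be written as $pa$ and $qb$ so that
conditions {\rm(a)--(c)} of Theorem~\ref{main} hold.
\end{lemma}

Let $a,b$ be the ends of a shortest path in $G$ between the two edges, and let
$p,q$ be the other ends of these edges. Let $A$ be the vertex set of the
component of $G\setminus\{p,q\}$ containing $a$ and $b$. We use the notation of
Section~\ref{tools}.

\begin{claim}\label{nopath}
No path of $G$ from $p$ to $q$ lies in $D$.
\end{claim}

\begin{proof}
By Lemma~\ref{exceptional} and symmetry, we may assume that $vpa$ is not
exceptional. Take $z$ as in Lemma~\ref{five}. Then $y=za$ is an outer vertex
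which is not exceptional.

By (C2), the unique $b$-edge in the cluster of $z$ has an end on a $q$-link. By
Lemmas~\ref{isolation} and~\ref{exceptional}, this end is $z$, or $zc$ for some
$c\in A\setminus\{a\}$. So the $b$-edge is not $\{za,zab\}$, and $y$ lies on no
$b$-edge of $P$. By Lemma~\ref{isolation}, no other vertex of the $D$-component
of $y$ lies on one either. By Lemma~\ref{local}(3), this component has no
$q$-edge. It has the $p$-edge $\{y,yp\}$, so the claim follows from
Lemma~\ref{local}(4).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{disjoint}]
Condition (a) holds by Lemmas~\ref{top} and~\ref{five}. By Claim~\ref{nopath},
$m_{pq}$ is even, so there are no exceptional vertices. Lemmas~\ref{isolation}
and~\ref{local}(3) now give the following.
\begin{itemize}
\item[$(*)$] No outer vertex lies on a link. If an outer vertex lies on an
$r$-edge of $P$, where $r\in D$ is adjacent in $G$ to $c\in A$, then it also lies
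on a $c$-edge of $P$.
\end{itemize}
For $z\in\{v,vp,vq\}$, the cluster of $z$ is a tree with one edge $E_c$ of each
type $c\in A$. By $(*)$ and (C2), $E_a$ and $E_b$ contain $z$. If $c,c'$ are
adjacent in $G$, then $E_c$ and $E_{c'}$ meet.

\smallskip
\noindent\emph{Condition} (b).
Suppose that a path $p,c_1,\dots,c_k,q$ avoids $a$. By Claim~\ref{nopath} and the
choice of $A$, we have $k\ge1$ and all $c_i$ lie in $A$. Take $z$ as in
Lemma~\ref{five}. By $(*)$, $E_{c_1}$ contains $za$. So $E_a$ separates the
connected subgraph $E_{c_1}\cup\dots\cup E_{c_k}$ from $z$, and hence from $E_b$.
On the other hand, some end of $E_{c_k}$ lies on a $q$-edge. This end is outer,
so it lies on $E_b$ by $(*)$. This is a contradiction. By symmetry, no path from
$p$ to $q$ avoids $b$.

\smallskip
\noindent\emph{Condition} (c).
Let $a=c_0,\dots,c_k=b$ be a path. By (b) it avoids $p$ and $q$, as in the proof
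of Lemma~\ref{type23}, so it lies in $A$. Let $z\in\{v,vp\}$. Put
$x_0=x_{k+1}=z$, and let $x_i$ be the common end of $E_{c_{i-1}}$ and $E_{c_i}$
for $1\le i\le k$. Then $x_i,x_{i+1}\in E_{c_i}$ for all $i$. So
$x_0,\dots,x_{k+1}$ is a closed walk in a tree, possibly with pauses, which uses
no edge twice. Such a walk is constant. Hence all $E_{c_i}$ contain $z$.

Let $c=c_i\ne a$. The $\{p,c\}$-component of $v$ contains $vc,v,vp,vpc$. The
outer vertices $vc$ and $vpc$ lie on no $a$-edge of $P$, and so by $(*)$ on no
$p$-edge of $P$. Thus this component is a path with four vertices, and
$4\mid m_{pc}$. The assertion about $m_{qc}$ is symmetric.
\end{proof}

\subsection{Three multiple edges}

\begin{lemma}\label{three}
The diagram $G$ has at most two multiple edges.
\end{lemma}

\begin{proof}
Take three multiple edges. By Lemma~\ref{adjacent} they do not form a triangle,
so they lie in a spanning tree of $G$. Let $T$ be its smallest subtree containing
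them. Every leaf of $T$ lies on one of the three edges, and distinct leaves lie
on distinct edges. Let $A$ be the set of non-leaves of $T$, and let $p,q$ be two
leaves. Then Section~\ref{tools} applies. Let $X$ be a cluster of height $L$.

If there is a third leaf $r$, then $X$ meets an $r$-link by (C2). By (D3), $r$ is
then a descent of a vertex of $X$, contrary to Lemma~\ref{top}. Otherwise the
third multiple edge $cc'$ has both ends in $A$. Then $X$ contains a
$\{c,c'\}$-component with at least five vertices, and hence two $c$-edges. This
also contradicts Lemma~\ref{top}.
\end{proof}

\section{The criterion}\label{criterion}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{component} we may assume that $G$ is connected. Then all exponents
lie in $\mathcal M$, so $W$ is skew-angled. For types 1--3 the subgroups are
given by Lemmas~\ref{type1} and~\ref{type23}.

Conversely, let $W$ have a proper finite index reflection subgroup, and suppose
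that $G$ is not of type~1. By Lemma~\ref{three}, it has exactly two multiple
edges. If they meet, $G$ is of type~2 by Lemma~\ref{adjacent}. If they do not,
$G$ is of type~3 by Lemma~\ref{disjoint}.
\end{proof}

\section{Groups with other even exponents}\label{other}

Fix an even integer $e\ge2$ not divisible by $3$. We pass from counter machines
to fillings of triangles, then to markings of Coxeter polytopes in the Euclidean
plane, and finally to Coxeter groups. All three constructions are effective.

\subsection{Fillings of triangles}
The first step is a variant of the classical encoding of computations by tilings,
see~\cite{Berger}. Put
$$\Delta_n=\{\bn\in\mathbb Z_{\ge0}^3: n_1+n_2+n_3=n\},$$
and let $\eps_1,\eps_2,\eps_3$ be the standard basis. A \emph{rule} consists of a
finite set $\Omega$, subsets $\Omega_1,\Omega_2,\Omega_3\subset\Omega$, and
relations $R_1,R_2\subset\Omega^2$. A \emph{filling} is a map
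$\omega\colon\Delta_n\to\Omega$, for some $n\ge0$, such that
\begin{itemize}
\item $\omega(\bn)\in\Omega_i$ whenever $n_i=0$, for $i=1,2,3$;
\item $(\omega(\bn),\omega(\bn+\eps_i-\eps_3))\in R_i$ whenever $n_3>0$, for
$i=1,2$.
\end{itemize}

\begin{lemma}\label{filling}
It is undecidable whether a rule admits a filling.
\end{lemma}

\begin{proof}
A two-counter machine has counters $x_1,x_2\in\mathbb Z_{\ge0}$ and a finite set
$\Theta$ of instructions, with an initial one $\theta_0$. An instruction is of
one of three kinds:
\begin{itemize}
\item stop;
\item $\mathrm{inc}(i,\theta')$: add $1$ to $x_i$ and go to $\theta'$;
\item $\mathrm{dec}(i,\theta',\theta'')$: if $x_i=0$ go to $\theta'$, otherwise
subtract $1$ from $x_i$ and go to $\theta''$.
\end{itemize}
By Minsky's theorem \cite[Chapter~14]{Minsky}, it is undecidable whether the run
starting with $x_1=x_2=0$ stops. So it is undecidable whether the counters stay
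bounded during this run. Indeed, an unbounded run does not stop, and a bounded
one can be followed until it stops or repeats a configuration.

Let $\Omega$ consist of the pairs $(I,T)$ with $I\subset\{1,2\}$ and
$T\subset\Theta$ such that
\begin{itemize}
\item $\theta_0\in T$ if $I=\{1,2\}$;
\item $\theta'\in T$ if $T$ contains an instruction
$\mathrm{dec}(i,\theta',\theta'')$ with $i\in I$.
\end{itemize}
Define $\Omega_i$ by the condition $i\in I$ for $i=1,2$, and $\Omega_3$ by
$T=\emptyset$. Let $((I,T),(I',T'))\in R_i$ if $i\notin I'$ and
$$
\mathrm{inc}(i,\theta')\in T\Rightarrow\theta'\in T',\qquad
\mathrm{dec}(i,\theta',\theta'')\in T'\Rightarrow\theta''\in T.
$$

In any filling of $\Delta_n$ we have $I(\bn)=\{i\le2:n_i=0\}$. By induction along
the run, every configuration $(\theta,x_1,x_2)$ satisfies $x_1+x_2\le n$ and
$\theta\in T(x_1,x_2,n-x_1-x_2)$. At each step the inequality is in fact strict,
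by the definition of $\Omega_3$. So the run is bounded.

Conversely, let $x_1+x_2<n$ throughout the run. Define $I(\bn)$ as above, and let
$T(\bn)$ be the set of instructions reached with counters $(n_1,n_2)$. This is a
filling.
\end{proof}

\subsection{Markings of Euclidean polytopes}
From now on, $A$ is a set of three generators with all exponents equal to $3$.
The chambers of $W_A$ are the unit triangles of the regular tessellation of the
plane. By Lemma~\ref{local}(2), a finite Coxeter polytope in $W_A$ is a convex
polygon with all angles equal to $\pi/3$. If it has at least two chambers, it is
therefore an equilateral triangle of side $k\ge2$. We call such a set of
chambers, with the induced Cayley graph, a \emph{triangle}.

\begin{defin}
A \emph{test system} is a finite non-empty set $Q$ together with finitely many
\emph{tests} $(J,F)$, where $\emptyset\ne J\subset A$ and $F\subset Q$. A
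\emph{marking} is a map $\sigma\colon X\to Q$ on some triangle $X$ such that for
each test $(J,F)$ there is a set $Y\subset X$, its \emph{witness}, with the
following properties:
\begin{itemize}
\item for each $s\in J$, every element of $Y$ lies on an $s$-edge of $X$, and
every $s$-edge of $X$ has exactly one end in $Y$;
\item $\sigma(Y)\cap F=\emptyset$.
\end{itemize}
\end{defin}

\begin{lemma}\label{marking}
It is undecidable whether a test system admits a marking.
\end{lemma}

\begin{proof}
Number the sides of a triangle $X$ of side $k$. Identify its lattice points with
$\Delta_k$, so that the $i$-th coordinate vanishes on the $i$-th side. The
\emph{upright} chambers are indexed by $\bu\in\Delta_{k-1}$ and have corners
$\bu+\eps_i$. The \emph{inverted} chambers are indexed by $\bn\in\Delta_{k-2}$
and have corners $\bn+\eps_i+\eps_j$, $i\ne j$.

For a chamber $x$ define a bijection $\phi_x\colon A\to\{1,2,3\}$ by requiring
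the side of $x$ of type $s$ to be parallel to side $\phi_x(s)$ of $X$. Let
$\tau_s$ be the transposition of $A$ fixing $s$. The following facts are
immediate from the tessellation.
\begin{itemize}
\item[(i)] $\phi_{xs}=\phi_x\tau_s$.
\item[(ii)] The $s$-edges of $X$ join the inverted chambers $\bn$ to the upright
chambers $\bn+\eps_i$, where $i=\phi_{\bn}(s)$.
\item[(iii)] The $(A\setminus\{s\})$-components of $X$ are single vertices,
hexagons and three-vertex paths. The midpoints of these paths are exactly the
inverted chambers $\bn$ with $n_i=0$, where $i=\phi_{\bn}(s)$.
\end{itemize}

Given a rule, put $Q=Q^-\sqcup Q^+$. The set $Q^-$ consists of the pairs
$(\phi,\omega)$, where $\phi\colon A\to\{1,2,3\}$ is a bijection and
$\omega\in\Omega$. The set $Q^+$ consists of the tuples
$(\phi,\omega_1,\omega_2,\omega_3)$ with $\omega_i\in\Omega\sqcup\{*\}$ such
that, for $i=1,2$, we have $(\omega_i,\omega_3)\in R_i$ unless one of these two
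entries is $*$. Call $(\phi,\omega)$ and
$(\phi\tau_s,\omega_1,\omega_2,\omega_3)$ \emph{$s$-compatible} if
$\omega_{\phi(s)}=\omega$. No other pairs are $s$-compatible. We impose the tests
\begin{enumerate}
\item $(A,Q^+)$;
\item $(\{s\},\{\kappa,\kappa'\})$, for all $s\in A$ and all
$\kappa,\kappa'\in Q$, possibly equal, that are not $s$-compatible;
\item $(A\setminus\{s\},\ \{(\phi,\omega)\in Q^-:\omega\notin\Omega_{\phi(s)}\})$,
for all $s\in A$.
\end{enumerate}

The graph $X$ is connected and bipartite, and its corner chambers are upright and
have degree one. So the only possible witness for (1) is the set of inverted
chambers, and (1) says that they are marked by elements of $Q^-$. The tests (2)
say exactly that the ends of every $s$-edge have $s$-compatible marks, because no
element is compatible with itself. Given this, upright chambers are marked by
elements of $Q^+$. A witness for (3) must contain the midpoints of the paths in
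(iii), and in each hexagon we are free to take the upright chambers. So, given
(1) and (2), the test (3) says exactly that the marks $(\phi,\omega)$ of these
midpoints satisfy $\omega\in\Omega_{\phi(s)}$.

A filling $\omega$ of $\Delta_{k-2}$ thus gives the marking
$$
\sigma(\bn)=(\phi_{\bn},\omega(\bn)),\qquad
\sigma(\bu)=(\phi_{\bu},\omega(\bu-\eps_1),\omega(\bu-\eps_2),\omega(\bu-\eps_3)),
$$
where $\omega=*$ outside $\Delta_{k-2}$.

Conversely, take a marking. Renumber the sides of $X$ so that the first entry of
$\sigma(x)$ is $\phi_x$ for one chamber $x$. By (i) and compatibility, this then
holds for all chambers. Write $\sigma(\bn)=(\phi_{\bn},\omega(\bn))$. By (iii),
$\omega(\bn)\in\Omega_i$ whenever $n_i=0$. If $n_3>0$ and $i\le2$, then by (ii)
the mark of the upright chamber $\bn+\eps_i$ has $\omega_i=\omega(\bn)$ and
$\omega_3=\omega(\bn+\eps_i-\eps_3)$. So this pair lies in $R_i$, and $\omega$ is
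a filling. Now apply Lemma~\ref{filling}.
\end{proof}

\subsection{Construction of the group}
Given a test system, choose $N\ge2$ and a surjection
$\nu\colon\{0,1\}^{N-1}\to Q$. Let $D$ consist of
\begin{itemize}
\item a generator $s_\beta$ for each $s\in A$ and each binary word $\beta$ with
$1\le|\beta|\le N$;
\item a generator $t_{J,F}$ for each test $(J,F)$.
\end{itemize}
For the empty word put $s_\emptyset=s$. A generator $s_{i\gamma}$ with
$i\in\{0,1\}$ and $|\gamma|=N-1$ is called \emph{terminal}, and its \emph{value}
is $\nu(\gamma)$. The exponents on $A\sqcup D$ are as follows:
\begin{itemize}
\item $3$ between distinct elements of $A$;
\item $m(s_\beta,s_{\beta0})=m(s_\beta,s_{\beta1})=3$ and
$m(s_{\beta0},s_{\beta1})=e$, for $0\le|\beta|<N$;
\item $m(t_{J,F},s)=3$ for $s\in J$;
\item $m(t_{J,F},r)=e$ for every terminal $r$ with value in $F$;
\item $\infty$ in all other cases.
\end{itemize}
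Finally, let $S=A\sqcup D\sqcup D'$, where $D'$ is a second copy of $D$. The
exponents on $A\sqcup D'$ are copied from $A\sqcup D$, and those between $D$ and
$D'$ are infinite. The resulting group $W$ has connected odd diagram and
exponents in $\{3,e,\infty\}$.

\begin{lemma}\label{sound}
If $W$ has a proper finite index reflection subgroup, then the test system admits
a marking.
\end{lemma}

\begin{proof}
A polytope of the subgroup has edges of all types. Take an $A$-cluster $X$ of
greatest height, and let $v$ be the gate of the $W_A$-coset containing it. Then
$\In(v)$ misses $A$. By (D1) it also misses one of $D,D'$, say $D$. So $v$ is the
gate of $vW_{A\cup D}$, and all other $W_A$-cosets in $vW_{A\cup D}$ have longer
gates. Therefore $X$ is the only $A$-cluster in its $(A\cup D)$-component $P$. By
Lemma~\ref{local}(1), we may regard $P$ as a finite Coxeter polytope in
$W_{A\cup D}$, and $X$ as a triangle.

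Let $Z$ be a $D$-component of $P$. Since $W_A\cap W_D=1$, it has at most one
vertex in $X$. If $r\in D$ is adjacent in $G$ to an element of $A$, then every
$r$-edge of $P$ has an end in $X$ by Lemma~\ref{local}(3). So $Z$ has at most one
$r$-edge. Every element of $D$ is joined to such an $r$ by a path lying in $D$.
By Lemma~\ref{local}(4), $Z$ has at most one edge of each type. It follows that
\begin{itemize}
\item[$(**)$] if $m_{rr'}=e$, then no $r$-edge of $P$ meets an $r'$-edge of $P$.
\end{itemize}
Indeed, $r$ and $r'$ lie in $D$, so two such edges would form an
$\{r,r'\}$-component with exactly three vertices, whereas $3\nmid e$.

By Lemma~\ref{local}(3), an $s_\beta$-edge with $|\beta|<N$ meets an
$s_{\beta0}$-edge and an $s_{\beta1}$-edge. By $(**)$ it meets them at different
ends, so each of its ends lies on one of them. Every $x\in X$ lies on an $s$-edge
for some $s\in A$. By induction on $|\beta|$, it lies on an edge of terminal
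type. Choose one, and let $\sigma(x)$ be the value of its type.

For a test $(J,F)$ put $t=t_{J,F}$ and $Y=\{x\in X:xt\in P\}$. By $(**)$,
$\sigma(Y)\cap F=\emptyset$. Let $s\in J$. For $x\in Y$ the vertex $xt$ is
outside $X$ and lies on no $s$-edge of $P$. So $x$ lies on one, by
Lemma~\ref{local}(3). By the same lemma, every $s$-edge of $X$ has an end in $Y$.
If both ends were in $Y$, its $\{s,t\}$-component would be a path with four
vertices, which is impossible as $m_{st}=3$. So $Y$ is a witness, and $\sigma$ is
a marking.
\end{proof}

\begin{lemma}\label{complete}
If the test system admits a marking $\sigma\colon X\to Q$, then $W$ has a proper
finite index reflection subgroup.
\end{lemma}

\begin{proof}
We build a pattern by attaching trees to $X$. For every $s\in A$ and every
$s$-edge $\{x,x'\}$ of $X$, perform the following procedure, starting from this
edge. Whenever an $s_\beta$-edge with $|\beta|<N$ has been obtained, attach a new
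pendant $s_{\beta0}$-edge at one of its ends, and a new pendant $s_{\beta1}$-edge
at the other. Choose $\gamma,\gamma'$ with $\nu(\gamma)=\sigma(x)$ and
$\nu(\gamma')=\sigma(x')$. We arrange that the new edges at $x$ are those indexed
by the non-empty prefixes of $0\gamma$, and the new edges at $x'$ are those
indexed by the non-empty prefixes of $1\gamma'$. Then, at any $x\in X$, all
terminal types present have value $\sigma(x)$.

Next, for each test $(J,F)$ attach a pendant $t_{J,F}$-edge at every element of a
chosen witness. Finally, repeat the whole construction with $D'$ in place of $D$,
using new vertices outside $X$.

For fixed $s$, the trees grown from distinct $s$-edges are disjoint. So no vertex
lies on two edges of the same type. All cycles of the graph lie in $X$, which
becomes simply connected when its hexagons are filled in. It remains to check
Lemma~\ref{local}(2).

For two elements of $A$, the components are hexagons or paths with one or three
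vertices. For any other pair with exponent $3$, they have one or three vertices,
by the procedure and by the definition of a witness. Edges of two types with
exponent $e$ never meet, by the procedure and because
$\sigma(Y)\cap F=\emptyset$. So the corresponding components have one or two
vertices, and $e$ is even. For pairs with infinite exponent, all components are
paths. Hence the graph is a pattern, and Lemma~\ref{pattern} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{undec}]
By Lemmas~\ref{sound} and~\ref{complete}, an algorithm as in the theorem would
decide whether a test system admits a marking. This contradicts
Lemma~\ref{marking}.
\end{proof}

\begin{remark}
For $e\ge4$ infinite exponents can be avoided. Use three copies of $D$, and
replace every $\infty$ by $12$. The proof of Lemma~\ref{sound} still works, since
$\In(v)$ has at most two elements and so misses one of the copies. In
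Lemma~\ref{complete}, the components for the pairs concerned are paths with at
most four vertices, and $1,2,3,4$ divide $12$. In particular, the problem is
undecidable for groups with exponents in $\{3,4,12\}$.
\end{remark}

We end with two consequences of Theorem~\ref{undec}. They contrast with the
explicit indices of Section~\ref{examples} and with the table of minimal groups
in \cite[Theorem~6.1]{FFT}.

\begin{cor}
Consider the Coxeter systems with connected odd diagram and exponents in
$\{3,e,\infty\}$. Those without proper finite index reflection subgroups are not
recursively enumerable, and so cannot be characterized by containing a member of
a recursively enumerable list of subdiagrams. For the others, the least index of
a proper reflection subgroup is not bounded by any computable function of the
rank.
\end{cor}

\begin{proof}
The subgroups $V$ of a given index $n$ can be listed through permutation
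representations. Such a $V$ is generated by reflections if and only if the
polytope containing $1$ and defined by the reflections of $V$ has at most $n$
vertices. This can be checked, since the word problem in $W$ is solvable. So it
is decidable whether $W$ has a reflection subgroup of index $n$. If either
assertion failed, we would get an algorithm contradicting Theorem~\ref{undec}.
\end{proof}

\end{document}
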